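\documentclass[11pt]{article}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the dilute-phase asymptotics\\
for weakly self-avoiding walk on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What does it cost to fold a weakly self-avoiding walk from $\Z^d$ onto a torus
with $V$ vertices? For $d>4$ and small repulsion $\beta$, Michta and Slade
proved that the $n$-step partition function on the torus obeys the same
asymptotic formula as on $\Z^d$, with an additional relative error
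$O(\beta n^2/V)$, when $n=O(V^{1/2})$. We give a short proof, valid for all $n$.
The two partition functions are compared by one union bound, and the resulting
sum is estimated using submultiplicativity and three classical bounds on $\Z^d$.
Neither a lace expansion on the torus nor the torus plateau is needed, and no
decay estimate for the two-point function is assumed. The comparison also
applies to strictly self-avoiding walk in dimensions $d>4$.
\end{abstract}

\section{Introduction}

\subsection{Weakly self-avoiding walk}

Fix $d>4$ and $\beta\in(0,1]$. Give a nearest-neighbour walk
$\omega=(\omega(0),\dots,\omega(n))$ the weight
\begin{equation}
\label{e:weight}
 w(\omega)=\prod_{0\le s<t\le n}\bigl(1-\beta\,\1\{\omega(s)=\omega(t)\}\bigr).
\end{equation}
Let $c_n(x)$ be the total weight of the $n$-step walks from $0$ to $x$ in
$\Z^d$, and let $c_n=\sum_x c_n(x)$ be the \emph{partition function}. For
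$r\ge3$, let $c_n^\T$ be the total weight of the $n$-step walks from $0$ on the
torus $(\Z/r\Z)^d$, whose volume is $V=r^d$.

If a walk is cut into consecutive pieces, its weight is at most the product of
their weights. In particular $c_{m+n}\le c_mc_n$, so the limit
$\mu=\lim_n c_n^{1/n}\in[d,2d]$ exists and $c_n\ge\mu^n$. We set $z_c=1/\mu$ and
\begin{equation}
 a_n(x)=\mu^{-n}c_n(x),\qquad
 G_z(x)=\sum_{n=0}^\infty c_n(x)z^n,\qquad
 \chi(z)=\sum_{n=0}^\infty c_nz^n.
\end{equation}
The same cutting gives the pointwise \emph{submultiplicativity} inequality
\begin{equation}
\label{e:sub}
 a_{m+n}\le a_m*a_n .
\end{equation}

\subsection{Notation}

Convolution on $\Z^d$ is denoted by $*$, the Euclidean norm by $|x|$, and the
Fourier transform by $\hat f(k)=\sum_x f(x)e^{ik\cdot x}$ for
$k\in[-\pi,\pi]^d$. Both $f\prec g$ and $f=O(g)$ mean that $|f|\le Cg$. The
constant $C$ depends only on $d$, except that it may also depend on $K$ when
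\eqref{e:H1}--\eqref{e:H3} below are taken as hypotheses.

\subsection{Main result}

Our purpose is to give a short proof of the following theorem.

\begin{theorem}
\label{thm:main}
Let $d>4$. There is a $\beta_0=\beta_0(d)>0$ such that, for
$\beta\in(0,\beta_0]$, the limit $A=\lim_n\mu^{-n}c_n$ exists and
\begin{equation}
\label{e:main}
 c_n^\T=A\mu^n\left[1+O(\beta)\Bigl(\frac{1}{n^{(d-4)/2}}+\frac{n^2}{V}\Bigr)\right]
 \qquad(n\ge1,\ r\ge3).
\end{equation}
The implied constant depends only on $d$.
\end{theorem}

This contains the main result of Michta and Slade \cite[Theorem~1.1]{MS23}, in
which $n\le C_0V^{1/2}$ and the constant may depend on $C_0$.

We separate the role of the torus from that of the infinite lattice. Consider
the following bounds on $\Z^d$, with a constant $K\ge1$:
\begin{align}
\label{e:H1}
 \textstyle\sum_x a_n(x)&\le K &&(n\ge0),\\
\label{e:H2}
 \textstyle\sum_x |x|^2a_n(x)&\le Kn &&(n\ge0),\\
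\label{e:H3}
 |\hat G_z(k)|&\le K|k|^{-2} &&(0\le z<z_c,\ k\ne0).
\end{align}
They express purely exponential growth, diffusive mean-square displacement, and
the infrared bound. The next theorem shows that nothing more is required for the
passage to the torus, and in particular that this step needs no small parameter.

\begin{theorem}
\label{thm:compare}
Let $d>4$ and $\beta\in(0,1]$, and suppose that \eqref{e:H1}--\eqref{e:H3} hold.
Then
\begin{equation}
\label{e:compare}
 0\le c_n-c_n^\T\prec\beta\mu^n\,\frac{n^2}{V}\qquad(n\ge1,\ r\ge3).
\end{equation}
\end{theorem}

For strictly self-avoiding walk ($\beta=1$) in dimensions $d>4$, Hara and Slade
\cite{HS92a,HS92b} proved \eqref{e:H1}--\eqref{e:H3}; see also
\cite[Section~3]{Liu23} for \eqref{e:H3}. They also proved that
$c_n=A\mu^n[1+O(n^{-\eta})]$ for every $\eta<\min\{\frac{d-4}{2},1\}$, with an
$\eta$-dependent constant. Theorem~\ref{thm:compare} therefore yields
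\begin{equation}
 c_n^\T=A\mu^n\bigl[1+O(n^{-\eta})+O(n^2/V)\bigr]\qquad(\beta=1),
\end{equation}
an extension which was left open in \cite{MS23}.

\subsection{Earlier work and method of proof}

The proof in \cite{MS23} performs the lace expansion both on $\Z^d$ and on the
torus, compares the two expansions diagram by diagram, and recovers
$c_n-c_n^\T$ from the susceptibilities by a Tauberian theorem in a complex disk.
It takes as input the asymptotic formula for $c_n$ from \cite{HHS98}, and
Slade's near-critical decay estimate for $G_z(x)$ together with the resulting
torus plateau \cite{Slad23}. It also gives results on the susceptibility and the
expected length, which we do not treat.

We compare $c_n$ and $c_n^\T$ directly. Unfolding a torus walk and applying a
union bound to its additional intersections is a device used for the two-point
function in \cite[Section~6]{Slad23}, and for individual lace diagrams in
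\cite[Section~6]{MS23}. Applied once to the partition function itself, it leaves
only the weight of walks from $0$ to $r\Z^d\setminus\{0\}$ to be estimated.

One could estimate that weight by quoting the near-critical bounds of
\cite{Slad23,Liu23,DP24}, or the Gaussian bound of \cite{BR01}, each of which
has a substantial proof. Instead we derive what is needed from
\eqref{e:H1}--\eqref{e:H3} in about a page, by combining two familiar ideas. One
is the doubling argument for moments of sums of weakly dependent random
variables, as in \cite[Chapter~V]{Doob53}. The other is the use of \eqref{e:sub}
to trade powers of the length for convolution powers of $G_z$, as in Hara and
Slade's bound on $c_n(x)$ \cite{HS92a}, \cite[Chapter~6]{MS93}.

For small $\beta$, the bounds \eqref{e:H1}--\eqref{e:H3} and the asymptotic
formula for $c_n$ are classical \cite{BS85,HHS98}. However, \eqref{e:main}
requires their dependence on $\beta$, which is not explicit in \cite{HHS98}, so
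we include a proof. It uses Slade's bootstrap \cite{Slad87},
\cite[Chapter~6]{MS93} and a standard renewal argument (compare
\cite[Section~2]{BR01}). The only result imported into the proof of
Theorem~\ref{thm:main} is thus the combinatorial form
\eqref{e:lace}--\eqref{e:pi} of the lace expansion on $\Z^d$.

\subsection{Organisation}

Section~\ref{sec:reduction} deduces both theorems from two propositions about
$\Z^d$. The first, a pointwise estimate, is proved in
Section~\ref{sec:pointwise}, and this completes the proof of
Theorem~\ref{thm:compare}. The second collects the classical facts just
mentioned and is proved in Section~\ref{sec:lace}. A reader who accepts these
facts may stop after Section~\ref{sec:pointwise}.

\section{Reduction of proof}
\label{sec:reduction}

\begin{prop}
\label{prop:pointwise}
Let $\beta\in(0,1]$ and suppose that \eqref{e:H1}--\eqref{e:H3} hold. Then
\begin{equation}
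\label{e:pointwise}
 \sum_{m=n}^{2n-1}a_m(x)\prec n^{1-d/2}\Bigl(1+\frac{|x|^2}{n}\Bigr)^{-d}
 \qquad(n\ge1,\ x\in\Z^d).
\end{equation}
\end{prop}

\begin{prop}
\label{prop:Zd}
Let $d>4$ and let $\beta$ be sufficiently small, depending on $d$. Then
\eqref{e:H1}--\eqref{e:H3} hold with $K=20d$, and there is an $A\ge1$ such that
\begin{equation}
\label{e:cnasy}
 \mu^{-n}c_n=A+O(\beta n^{-(d-4)/2})\qquad(n\ge1).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Since $r\ge3$, reduction modulo $r$ is a bijection from the $n$-step walks
starting at $0$ in $\Z^d$ to those on the torus. The image of $\omega$ has
weight
\[
 w(\omega)\prod_{s<t}(1-\beta I_{st}),\qquad
 I_{st}=\1\bigl\{\omega(t)-\omega(s)\in r\Z^d\setminus\{0\}\bigr\}.
\]
We use $0\le1-\prod_{s<t}(1-\beta I_{st})\le\beta\sum_{s<t}I_{st}$, and then cut
$\omega$ at times $s$ and $t$. This gives
\begin{equation}
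\label{e:union}
 0\le c_n-c_n^\T
 \le\beta\sum_{0\le s<t\le n}c_s\,c_{n-t}\sum_{u\ne0}c_{t-s}(ru)
 \le\beta K^2\mu^n\,n\sum_{m=1}^n\sum_{u\ne0}a_m(ru),
\end{equation}
where $u$ ranges over $\Z^d\setminus\{0\}$. The last step uses \eqref{e:H1} and
the fact that at most $n$ pairs have $t-s=m$.

Every point $y$ of the unit cube centred at $u\ne0$ obeys $|y|\le d|u|$. Hence,
by Proposition~\ref{prop:pointwise}, for each integer $L\ge1$,
\begin{equation}
\label{e:block}
 \sum_{m=L}^{2L-1}\sum_{u\ne0}a_m(ru)
 \prec L^{1-d/2}\int_{\R^d}\Bigl(1+\frac{r^2|y|^2}{d^2L}\Bigr)^{-d}\D y
 \prec\frac{L}{V}.
\end{equation}
Summing over those $L=1,2,4,\dots$ which are at most $n$, we see that the double
sum on the right-hand side of \eqref{e:union} is $O(n/V)$. This proves
\eqref{e:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:Zd}, Theorem~\ref{thm:compare} applies with $K=20d$.
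Combining \eqref{e:compare} with \eqref{e:cnasy}, and using $A\ge1$, we obtain
\eqref{e:main}.
\end{proof}

\section{Proof of Proposition~\ref{prop:pointwise}: The pointwise estimate}
\label{sec:pointwise}

We first show that the second moment controls a high moment.

\begin{lemma}
\label{lem:moment}
If \eqref{e:H1}--\eqref{e:H2} hold, then $\sum_x|x|^{2d}a_n(x)\prec n^d$ for all
$n\ge0$.
\end{lemma}

\begin{proof}
Fix an integer $q\ge d$ with $2^q\ge4K$. With $x_1$ the first coordinate of $x$,
let
\[
 M_j(n)=\max_{0\le m\le n}\sum_x x_1^{2j}a_m(x).
\]
Then $M_0(n)\le K$ and $M_1(n)\le Kn$. Write a given $m\le2n$ as $m'+m''$ with
$m',m''\le n$. By \eqref{e:sub},
\[
 \sum_x x_1^{2q}a_m(x)\le\sum_{x,y}(x_1+y_1)^{2q}a_{m'}(x)a_{m''}(y).
\]
In the binomial expansion, the terms with odd powers sum to zero by symmetry.
The even binomial coefficients add up to $2^{2q-1}$, and
$x_1^{2j}y_1^{2q-2j}\le x_1^2y_1^{2q-2}+x_1^{2q-2}y_1^2$ for $0<j<q$. Also,
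$M_{q-1}\le KM_q^{1-1/q}$ by H\"older's inequality. Therefore
\begin{equation}
 M_q(2n)\le2M_0(n)M_q(n)+4^qM_1(n)M_{q-1}(n)
 \le2KM_q(n)+4^qK^2n\,M_q(n)^{1-1/q}.
\end{equation}
By our choice of $q$, the numbers $R_l=2^{-lq}M_q(2^l)$ satisfy
\[
 R_{l+1}\le\tfrac12R_l+2^qK^2R_l^{1-1/q}.
\]
The right-hand side is an increasing function of $R_l$ with fixed point
$R=(2^{q+1}K^2)^q$, and $R_0\le K\le R$. Thus $R_l\le R$ for all $l$. Since
$M_q$ is nondecreasing, $M_q(n)\prec n^q$. H\"older's inequality now gives
$M_d(n)\prec n^d$, and the lemma follows by symmetry between the coordinates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Fix $n\ge1$, and set
\[
 g=\sum_{m=0}^\infty e^{-m/n}a_m=G_{z_ce^{-1/n}},\qquad
 \rho(x)=\Bigl(1+\frac{|x|^2}{n}\Bigr)^d.
\]
We bound $g^{*(d+1)}$ from below and from above. There are $\binom{m+d}{d}$ ways
to write $m$ as an ordered sum of $d+1$ nonnegative integers, so \eqref{e:sub}
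gives
\begin{equation}
\label{e:lower}
 g^{*(d+1)}(x)\ge\sum_{m=0}^\infty\binom{m+d}{d}e^{-m/n}a_m(x)
 \ge\frac{n^d}{e^2d!}\sum_{m=n}^{2n-1}a_m(x).
\end{equation}

For the upper bound, \eqref{e:H1} and Lemma~\ref{lem:moment} imply that
\begin{equation}
\label{e:L1}
 \|\rho g\|_1\prec\sum_{m=0}^\infty e^{-m/n}\bigl(1+(m/n)^d\bigr)\prec n.
\end{equation}
In particular $|\hat g(k)|\le\|g\|_1\prec n$. By Fourier inversion and
\eqref{e:H3},
\begin{equation}
\label{e:Linfty}
 \|g^{*d}\|_\infty\prec\int_{\R^d}\min\{n,|k|^{-2}\}^d\D k\prec n^{d/2}.
\end{equation}
If $x$ is a sum of $d+1$ vectors, then one of them has norm at least
$|x|/(d+1)$, so $\rho(x)$ is at most $(d+1)^{2d}$ times the sum of their
$\rho$-values. Consequently,
\begin{equation}
\label{e:upper}
 \rho(x)\,g^{*(d+1)}(x)\prec\bigl((\rho g)*g^{*d}\bigr)(x)
 \le\|\rho g\|_1\|g^{*d}\|_\infty\prec n^{1+d/2}.
\end{equation}
Comparison of \eqref{e:lower} with \eqref{e:upper} gives \eqref{e:pointwise}.
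\end{proof}

\section{Proof of Proposition~\ref{prop:Zd}: The infinite lattice}
\label{sec:lace}

\subsection{The lace expansion}

Let $\beta\le\frac12$. The lace expansion of Brydges and Spencer \cite{BS85}
(see also \cite[Chapters~3--4]{Slad06}) provides even functions
$\pi_m:\Z^d\to\R$, for $m\ge2$, such that
\begin{equation}
\label{e:lace}
 c_n(x)=\sum_{|y|=1}c_{n-1}(x-y)+\sum_{m=2}^n\sum_y\pi_m(y)c_{n-m}(x-y)
 \qquad(n\ge1)
\end{equation}
and
\begin{equation}
\label{e:pi}
 |\pi_m(x)|\le2\sum_{N=1}^\infty\beta^N
 \sum_{m_1+\dots+m_{2N-1}=m}\ \sum_{v_1+\dots+v_{N-1}=x}\
 \prod_{i=1}^{2N-1}c_{m_i}(y_i).
\end{equation}
In \eqref{e:pi} the $m_i$ are nonnegative integers, the $v_j$ lie in $\Z^d$, and
\[
 y_{2j}=v_j,\qquad y_{2j-1}=v_{j-1}+v_j,\qquad v_0=v_N=0.
\]
This is the usual $N$-loop diagram. A lace with $N$ edges carries a factor
$\beta^N$ and cuts the walk into $2N-1$ subwalks, with lengths $m_i$ and
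displacements $\pm y_i$. The bound results from discarding the interaction
between different subwalks. The term $N=1$ is $2\beta c_m(0)\1\{x=0\}$, and the
factor $2$ is needed only there, as a bound on $(1-\beta)^{-1}$.

\subsection{Diagrammatic estimates}

For $z\in[0,z_c]$ we define the following quantities, which a priori may be
infinite:
\[
 B(z)=\|G_z\|_2^2,\qquad
 b(z)=B(z)+\sup_x|x|^2G_z(x),\qquad
 \eps(z)=\sum_{m\ge2}\sum_x(m+|x|^2)|\pi_m(x)|z^m.
\]

\begin{lemma}
\label{lem:diagram}
For $z\in[0,z_c]$ and $n\ge1$,
\begin{align}
\label{e:epsbd}
 \eps(z)&\le4\sum_{N=1}^\infty N^2\beta^Nb(z)^N,\\
\label{e:tailbd}
 \sum_{m>n}\|\pi_m\|_1z^m
 &\le4\sum_{N=1}^\infty N\beta^NB(z)^{N-1}\,\sup_x\sum_{m>n/(2N)}c_m(x)z^m.
\end{align}
\end{lemma}

\begin{proof}
Fix $N$ and $i\le2N-1$. Divide the indices $j\ne i$ into two classes. The first
consists of the odd $j<i$ and the even $j>i$, and the second of the rest. Each
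class has $N-1$ members, and its $y_j$ determine $v_1,\dots,v_{N-1}$. By the
Cauchy--Schwarz inequality, for any $f\ge0$,
\begin{equation}
\label{e:CS}
 \sum_{v_1,\dots,v_{N-1}}f(y_i)\prod_{j\ne i}G_z(y_j)\le\|f\|_\infty B(z)^{N-1}.
\end{equation}

For \eqref{e:epsbd}, insert the inequality
$m+|x|^2\le\sum_i(m_i+N|y_i|^2)$ into \eqref{e:pi}. To each of the $2N-1$
resulting terms, apply \eqref{e:CS} with $f(y)=\sum_m(m+N|y|^2)c_m(y)z^m$. By
\eqref{e:sub}, $\sum_m mc_m(y)z^m\le(G_z*G_z)(y)\le B(z)$, so
$\|f\|_\infty\le Nb(z)$ and \eqref{e:epsbd} follows.

For \eqref{e:tailbd}, note that $m>n$ forces $m_i>n/(2N)$ for some $i$, and
apply \eqref{e:CS} with $f(y)=\sum_{m>n/(2N)}c_m(y)z^m$.
\end{proof}

\subsection{The bootstrap}

Let $\Pi_z=\sum_m\pi_mz^m$ and $F_z(x)=\1\{x=0\}-z\1\{|x|=1\}-\Pi_z(x)$. When
$z<z_c$ and $\eps(z)<\infty$, \eqref{e:lace} says that $\hat F_z\hat G_z=1$.

\begin{lemma}
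\label{lem:boot}
Let $d>4$ and let $\beta$ be sufficiently small. Then $B(z_c)\prec1$,
$\eps(z_c)\prec\beta$ and $2dz_c+\eps(z_c)\le2$, and \eqref{e:H3} holds with
$K=20d$.
\end{lemma}

\begin{proof}
Suppose first that $z\in[0,z_c)$ is such that $\eps=\eps(z)\le1/(20d)$. Then
$\hat F_z(0)=1/\chi(z)>0$, and
$\hat F_z(0)+2dz=1-\hat\Pi_z(0)\in[1-\eps,1+\eps]$. The function
$J(k)=d^{-1}\sum_j(1-\cos k_j)$ satisfies $2|k|^2/(\pi^2d)\le J(k)\le2$. Hence
\begin{align}
 \hat F_z(k)&=\hat F_z(0)+2dzJ(k)+\sum_x(1-\cos k\cdot x)\Pi_z(x)\nonumber\\
 &\ge\frac{1-\eps}{2}J(k)-\frac{\eps}{2}|k|^2\ge\frac{|k|^2}{20d}.
\label{e:IR}
\end{align}
Also, $F_z$ is even and $\sum_x|x|^2|F_z(x)|\le2dz+\eps\le2$, so
$|\nabla\hat F_z(k)|\le2|k|$ and $|\Delta\hat F_z(k)|\le2$, where $\Delta$ is
the Laplacian in $k$. It follows that both $\hat G_z^2$ and
\begin{equation}
\label{e:Laplace}
 \Delta\hat G_z=\frac{2|\nabla\hat F_z|^2}{\hat F_z^3}-\frac{\Delta\hat F_z}{\hat F_z^2}
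\end{equation}
are $O(|k|^{-4})$, which is integrable on $[-\pi,\pi]^d$ because $d>4$. By
Parseval's identity and Fourier inversion, there is a constant $K_0\ge1$,
depending only on $d$, such that $b(z)\le K_0$.

On the other hand, if $b(z)\le2K_0$ and $\beta$ is small, then \eqref{e:epsbd}
gives $\eps(z)\prec\beta$, and in particular $\eps(z)\le1/(20d)$. So $b$ takes
no value in $(K_0,2K_0]$ on $[0,z_c)$. Now $b(0)=1$, and $b$ is continuous on
$[0,z_c)$ since
\[
 \sum_x(1+|x|^2)|G_z(x)-G_{z'}(x)|\le\sum_n(1+n^2)c_n|z^n-(z')^n|.
\]
Therefore $b(z)\le K_0$ for every $z<z_c$, and all the above bounds hold for
every such $z$. Then \eqref{e:IR} gives \eqref{e:H3}, and the other claims
follow by monotone convergence as $z\uparrow z_c$.
\end{proof}

\subsection{Completion of proof}

\begin{proof}[Proof of Proposition~\ref{prop:Zd}]
We have already proved \eqref{e:H3}. Write $\eps=\eps(z_c)\prec\beta$, and take
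$\beta$ small enough that $\eps\le\frac12$ and $\beta B(z_c)\le\frac12$.

\smallskip\noindent\emph{Proof of \eqref{e:H1}.}
Set $p_1=2dz_c$, and $p_m=z_c^m\sum_x\pi_m(x)$ for $m\ge2$. For
$\lambda\in[0,1)$ we have $1/\chi(\lambda z_c)=1-\sum_m p_m\lambda^m$. Since
$\chi(\lambda z_c)\ge(1-\lambda)^{-1}$, letting $\lambda\uparrow1$ shows that
$\sum_m p_m=1$. Thus
\begin{equation}
 \frac{1}{\chi(\lambda z_c)}=\sum_{m\ge1}p_m(1-\lambda^m)=(1-\lambda)(1+T(\lambda)),
 \qquad T(\lambda)=\sum_{j\ge1}\tau_j\lambda^j,\quad\tau_j=\sum_{m>j}p_m,
\end{equation}
and $\sum_{j\ge1}|\tau_j|\le\sum_{m\ge2}m|p_m|\le\eps$. Let $e_j$ be the
coefficient of $\lambda^j$ in $\sum_{l\ge1}(-T(\lambda))^l$. Then
$(1-\lambda)\chi(\lambda z_c)=1+\sum_{j\ge1}e_j\lambda^j$, and so
\begin{equation}
\label{e:renewal}
 \mu^{-n}c_n=1+\sum_{j=1}^ne_j,\qquad
 \sum_{j\ge1}|e_j|\le\sum_{l\ge1}\eps^l\le1.
\end{equation}
Hence $\mu^{-n}c_n\le2$, which gives \eqref{e:H1}. Moreover, $\mu^{-n}c_n$
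converges to $A=1+\sum_{j\ge1}e_j$, and $A\ge1$ because $c_n\ge\mu^n$.

\smallskip\noindent\emph{Proof of \eqref{e:H2}.}
At $k=0$, \eqref{e:Laplace} becomes
\[
 \sum_x|x|^2G_z(x)=\chi(z)^2\Bigl(2dz+\sum_x|x|^2\Pi_z(x)\Bigr).
\]
Put $z=\lambda z_c$ and expand in powers of $\lambda$. The coefficient of
$\lambda^j$ in $\chi^2$ is at most $4(j+1)$. The second factor has no constant
term, and the absolute values of its coefficients sum to at most
$2dz_c+\eps\le2$. Therefore $\sum_x|x|^2a_n(x)\le8n$.

\smallskip\noindent\emph{Proof of \eqref{e:cnasy}.}
Now that \eqref{e:H1}--\eqref{e:H3} are established with $K=20d$, we may apply
Proposition~\ref{prop:pointwise}. Summation over dyadic blocks gives
$\sup_x\sum_{m>h}a_m(x)\prec h^{1-d/2}$ for all real $h>0$. By \eqref{e:tailbd}
at $z=z_c$,
\[
 |\tau_j|\prec\sum_{N\ge1}N\beta^NB(z_c)^{N-1}\Bigl(\frac{j}{2N}\Bigr)^{1-d/2}
 \prec\beta j^{1-d/2}.
\]
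Since $d>4$, it follows that $\sum_{j>h}|\tau_j|\prec\beta h^{2-d/2}$ for all
$h>0$. If $l$ positive integers have sum greater than $n$, then one of them
exceeds $n/l$. By \eqref{e:renewal} and the definition of $e_j$, we conclude
that
\[
 |\mu^{-n}c_n-A|\le\sum_{j>n}|e_j|
 \le\sum_{l\ge1}l\eps^{l-1}\sum_{j>n/l}|\tau_j|
 \prec\beta n^{2-d/2}\sum_{l\ge1}l^{d/2-1}2^{-(l-1)}
 \prec\beta n^{-(d-4)/2}.
\]
This is \eqref{e:cnasy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR01}
E.~Bolthausen and C.~Ritzmann.
A central limit theorem for convolution equations and weakly self-avoiding walks.
arXiv:math/0103218, (2001).

\bibitem{BS85}
D.C. Brydges and T.~Spencer.
Self-avoiding walk in 5 or more dimensions.
\emph{Commun. Math. Phys.}, \textbf{97}:125--148, (1985).

\bibitem{Doob53}
J.L. Doob.
\emph{Stochastic Processes}. Wiley, New York, (1953).

\bibitem{DP24}
H.~Duminil-Copin and R.~Panis.
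An alternative approach for the mean-field behaviour of weakly self-avoiding
walks in dimensions $d>4$.
arXiv:2410.03649, (2024).

\bibitem{HS92a}
T.~Hara and G.~Slade.
Self-avoiding walk in five or more dimensions. I. The critical behaviour.
\emph{Commun. Math. Phys.}, \textbf{147}:101--136, (1992).

\bibitem{HS92b}
T.~Hara and G.~Slade.
The lace expansion for self-avoiding walk in five or more dimensions.
\emph{Rev. Math. Phys.}, \textbf{4}:235--327, (1992).

\bibitem{HHS98}
R.~van~der Hofstad, F.~den Hollander, and G.~Slade.
A new inductive approach to the lace expansion for self-avoiding walks.
\emph{Probab. Theory Related Fields}, \textbf{111}:253--286, (1998).

\bibitem{Liu23}
Y.~Liu.
A general approach to massive upper bound for two-point function with
application to self-avoiding walk torus plateau.
arXiv:2310.17321, (2023).

\bibitem{MS93}
N.~Madras and G.~Slade.
\emph{The Self-Avoiding Walk}. Birkh\"auser, Boston, (1993).

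\bibitem{MS23}
E.~Michta and G.~Slade.
Weakly self-avoiding walk on a high-dimensional torus.
\emph{Probab. Math. Phys.}, \textbf{4}:331--375, (2023). arXiv:2107.14170.

\bibitem{Slad87}
G.~Slade.
The diffusion of self-avoiding random walk in high dimensions.
\emph{Commun. Math. Phys.}, \textbf{110}:661--683, (1987).

\bibitem{Slad06}
G.~Slade.
\emph{The Lace Expansion and its Applications}.
Lecture Notes in Mathematics, Vol.~1879. Springer, Berlin, (2006).

\bibitem{Slad23}
G.~Slade.
The near-critical two-point function and the torus plateau for weakly
self-avoiding walk in high dimensions.
\emph{Math. Phys. Anal. Geom.}, \textbf{26}:6, (2023). arXiv:2008.00080.

\end{thebibliography}

\end{document}
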